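\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mechanism}{Mechanism}

\newenvironment{proofof}[1]{\medskip\noindent{\bf Proof} of #1:}{\hfill$\blacksquare$\bigskip}
\newenvironment{proofsketch}{\noindent{\bf Proof Sketch.}}{\hfill$\blacksquare$\bigskip}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\Opt}{\mathit{Opt}}
\newcommand{\soc}{\mathit{sc}}

\begin{document}

\title{Strategyproof Location of Many Facilities beyond the Line\\ and the minimax Objective}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study mechanisms without money that open $k$ facilities for $n$ strategic agents and are judged
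by the largest distance between an agent and her nearest facility (the \emph{minimax} objective).
On the line, the Equal Cost mechanism of Fotakis and Tzamos is \emph{strategyproof} (SP) and gives a
$2$-approximation for every $k$. They asked whether its properties can be retained in more general
metric spaces. We show that they cannot.
First, on trees no randomized SP mechanism has an approximation ratio below $2k$.
Second, in Euclidean spaces of high dimension none has a ratio below $\sqrt{2k}$.
To our knowledge, no lower bound above $2$ was known for randomized mechanisms, for any $k$ and in
any space. Both bounds persist if the mechanism may open any fixed number of extra facilities, and
if it is told the optimal cost in advance.
For mechanisms that are given this information, linear growth on trees is the right answer: we
present a deterministic SP mechanism with factor $4(k-1)$ on every network, for $k\ge2$, and prove
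that no deterministic SP mechanism does better on trees.
The lower bounds come from a sequence of joint deviations, kept at a bounded scale, whose effects add
up.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A planner who opens several fire stations, clinics or servers usually wants to leave nobody far
away from all of them. Each agent uses the facility that is nearest to her, and the plan is only as
good as the service received by the worst-off agent. The agents' locations, however, are often
private. The planner has to ask for them, and an agent may lie if that draws a facility closer.

How much does the planner lose by insisting on truthful answers? In particular, can the loss be
kept to a constant factor, however many facilities are opened? Procaccia and
Tennenholtz~\cite{PT13} proposed to measure this loss by the approximation ratio of
\emph{strategyproof} (SP) mechanisms, those under which no misreport reduces an agent's expected
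cost. For the \emph{minimax} objective, i.e., the maximum cost of an agent, their question has been
pursued in two directions.

The first direction keeps the agents on a line and increases the number $k$ of facilities.
The optimal randomized ratio is $3/2$ for $k=1$, and lies between $3/2$ and $5/3$ for
$k=2$~\cite{PT13}. Fotakis and Tzamos~\cite{FT16} then gave the Equal Cost mechanism, a randomized
SP $2$-approximation for \emph{every} $k$. On the line, therefore, the loss does not grow with the
number of facilities.\footnote{The sum of the agents' costs has a separate literature. See Lu
\emph{et al.}~\cite{LSWZ10} and Ma and Peng~\cite{MP26} for two facilities, and Aziz \emph{et
al.}~\cite{AMS26} and Jia~\cite{Jia26} for more facilities on the line.}

The second direction keeps a single facility and enriches the space. A dictatorship is a
$2$-approximation in every metric space. Alon \emph{et al.}~\cite{AFPT10} showed that randomization
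cannot improve on this factor on trees, up to a $o(1)$ term. The Euclidean case was taken up
recently~\cite{GKSS26,BT26,HI26}, and there too the factor $2$ cannot be improved uniformly over all
dimensions~\cite{HI26}.

Both directions end at the number $2$, and one may hope that a constant survives when they are
combined. Fotakis and Tzamos~\cite{FT16} left this as an open problem: Equal Cost relies on the
order of the line, and they asked for a mechanism that keeps its properties in more general metric
spaces. Such a mechanism would have to be randomized, since deterministic SP mechanisms have
unbounded ratio already for two facilities on a star~\cite{FT14}. For randomized mechanisms, we are
not aware of any earlier lower bound above $2$, for any $k$ or any space.

In this work we answer the question in the negative. Our approach comes from the lower bound of
Feldman and Wilf~\cite{FW11} for the sum of squared distances on a line. They translate a profile
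again and again by moving groups of co-located agents. Strategyproofness carries a cost inequality
from each profile to the next, and each round improves the inequality by a fixed amount. Because the
profile does not grow, these amounts add up. We follow the same plan on a tree, and use the
facilities of the \emph{optimal solution} to serve the agents who are left behind along the way.

\subsection{Our contribution}

We prove lower bounds for trees and for Euclidean spaces, all of them consequences of one theorem.
We complement them with a mechanism that shows how far bounds of this kind can go.

\paragraph{Accumulation}
In Section~\ref{sec:ratchet} we define a \emph{ratchet}: a branching family of points in which,
wherever the facilities are, a typical child is farther from them than its parent. We show that
every SP mechanism can be driven down some branch of a ratchet, and that the agent at the end of the
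branch pays for all the steps together. The theorem makes no assumption on the mechanism other than
strategyproofness.

Two of the ingredients are borrowed. The joint-deviation lemma and the accumulation at a bounded
scale follow Feldman and Wilf~\cite{FW11}. The individual step, in which co-located agents scatter
along many edges, and the use of geometrically growing edges, come from the single-facility bound of
Alon \emph{et al.}~\cite{AFPT10}. That bound is the closest earlier result, and for $k=1$ our tree
bound reduces to it. What we add is that this construction can be restarted at a small scale without
losing the cost accumulated so far. Each restart uses up one facility of the optimal solution,
whereas the mechanism's own additional facilities are of almost no help to it.

\paragraph{Approximation}
The results below concern $k$ facilities and sufficiently many agents.

\emph{Trees} (Section~\ref{sec:tree}).
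Our main result is that no randomized SP mechanism has a ratio below $2k$ on trees. The bound holds
even if the mechanism may open $K\ge k$ facilities, for any $K$ that is independent of $n$. It also
holds if the mechanism is told a radius $r$ that bounds the optimal cost, and only has to compete
with $r$. In this known-radius model we obtain matching upper bounds. For $k\ge2$, a deterministic
SP mechanism keeps every agent within distance $4(k-1)r$ on every network, and this factor is exactly
optimal among deterministic SP mechanisms on trees. The optimal randomized factor in that model is
thus $\Theta(k)$, and it is exactly $4$ for two facilities.

\emph{Euclidean spaces} (Section~\ref{sec:euclidean}).
No randomized SP mechanism has a ratio below $\sqrt{2k}$ in all dimensions, and a bound of
$\Omega(\sqrt{k})$ holds already in dimension $O(k\log k)$. Here too, neither extra facilities nor
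knowledge of the radius removes the obstacle.

\subsection{Open Problems}
\label{sec:open-problems}

Our upper bound needs the radius, and we do not know how to dispense with it. Thus, while we rule
out a ratio that is independent of $k$, we do not show that a ratio of $O(k)$, or any function of $k$
alone, is attainable in the standard model. This is open even for two facilities on a tree.
With a known radius, the randomized factor on trees lies between $2k$ and $4(k-1)$, and in Euclidean
spaces between $\sqrt{2k}$ and $4(k-1)$; both gaps remain to be closed.
Our Euclidean bounds need the dimension to grow, and so a constant ratio in the plane is still
possible. Finally, our instances have a number of agents that is exponential in the bound they
certify, and it would be interesting to know whether this is necessary.

\section{Model and Preliminaries}
\label{sec:model}

The space $G$ is either a \emph{network} or a Euclidean space $\reals^d$. As in Schummer and
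Vohra~\cite{SV04}, a network is a connected union of finitely many edges of finite length, every
point of an edge belongs to $G$, and distances are measured along shortest paths. A \emph{tree} is a
network without cycles. In either kind of space, closed bounded sets are compact and any two points
are joined by a shortest path. We write $d(x,y)$ for the distance between two points, and
$d(x,Y)=\inf_{y\in Y}d(x,y)$ for a set $Y$, with $d(x,\emptyset)=\infty$.

The set of agents is $[n]=\{1,\ldots,n\}$. Agent $i$ is located at $x_i\in G$, and
$\bx=(x_1,\ldots,x_n)$ is the \emph{location profile}. A \emph{mechanism with $K$ facilities} maps
each profile to a probability distribution over nonempty sets $Y\subseteq G$ of at most $K$ points.
It may depend on $G$, $n$ and $K$, and it may place facilities anywhere in $G$. It is
\emph{deterministic} if the distribution is always concentrated on one set. The cost of a location
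$t$ under a distribution $P$ is
\[
\cost(P,t)=E_{Y\sim P}[d(t,Y)],
\]
which we assume to be finite. A mechanism $f$ is \emph{strategyproof} (SP) if
\[
\cost(f(\bx),x_i)\le \cost(f(x_i',x_{-i}),x_i)
\]
for all profiles $\bx$, agents $i$ and reports $x_i'\in G$.

The minimax social cost of $P$, and the optimal cost with $k$ facilities, are
\[
\soc(P,\bx)=E_{Y\sim P}\Big[\max_{i\in[n]}d(x_i,Y)\Big],
\qquad
\Opt_k(\bx)=\min_{|Y|\le k}\ \max_{i\in[n]}d(x_i,Y).
\]
A mechanism is an \emph{$\alpha$-approximation} if $\soc(f(\bx),\bx)\le\alpha\,\Opt_k(\bx)$ for all
$\bx$. The standard model has $K=k$, and this is meant unless $K$ is mentioned. Note that
$\soc(P,\bx)\ge\max_i\cost(P,x_i)$. Our lower bounds concern the right-hand side, so they also apply
to the ex-ante objective studied by Barak and Talgam-Cohen~\cite{BT26}.

We shall also consider a weaker requirement, which models a planner who knows the scale of the
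instance.

\begin{definition}
\label{def:radius}
Let $r>0$. A mechanism has \emph{factor $\beta$ at radius $r$} if $\soc(f(\bx),\bx)\le\beta r$ for
every profile $\bx$ with $\Opt_k(\bx)\le r$.
\end{definition}

Such a mechanism may depend on $r$, but it must still be SP on all profiles. An
$\alpha$-approximation has factor $\alpha$ at every radius.

The following lemma is the only way in which our lower bounds use strategyproofness. It is the
joint-deviation lemma of~\cite{FW11}, except that the deviating agents may go to different places.
Its proof is in Appendix~\ref{app:model}.

\begin{lemma}
\label{lem:scatter}
Let $f$ be SP. Suppose that $\bx'$ is obtained from $\bx$ by moving some agents, all of whom are
located at $t$ in $\bx$, to arbitrary locations. Then $\cost(f(\bx'),t)\ge\cost(f(\bx),t)$.
\end{lemma}

\section{Accumulating Cost under an SP Mechanism}
\label{sec:ratchet}

By Lemma~\ref{lem:scatter}, the facilities cannot come closer to a point, in expectation, when the
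agents at that point scatter. In this section we describe a structure that turns this into an
increase of cost, and allows the increase to be repeated.

We index points by words over the alphabet $[m]$. The empty word is $\emptyset$, and $wa$ is the
word $w$ followed by the letter $a$.

\begin{definition}
\label{def:ratchet}
A \emph{$K$-ratchet} of width $m$ and depth $H$ consists of a point $t_w\in G$ for every word $w$ of
length at most $H$, and of nondecreasing convex functions
$g_1,\ldots,g_H:[0,\infty)\to[0,\infty)$, with the following property. For every $j\in[H]$, every
word $w$ of length $j-1$, and every nonempty set $Y$ of at most $K$ points,
\begin{equation}
\label{eq:ratchet}
\frac1m\sum_{a\in[m]}d(t_{wa},Y)\ \ge\ g_j\big(d(t_w,Y)\big).
\end{equation}
The \emph{gain} of the ratchet is $D_H$, where $D_0=0$ and $D_j=g_j(D_{j-1})$.
\end{definition}

We call $t_{w1},\ldots,t_{wm}$ the \emph{fan} of $w$, and $t_w$ its \emph{center}. The \emph{trail}
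of a word $w$ consists of $t_\emptyset$ and the fans of all proper prefixes of $w$. A trail contains
only one fan of each level, and so it may be easy to cover even when the whole ratchet is not.

\begin{theorem}
\label{thm:ratchet}
Suppose that $G$ has a $K$-ratchet of width $m$, depth $H$ and gain $D_H$, and let $n\ge m^H$. For
every SP mechanism $f$ with $K$ facilities there are a word $w$ of length $H$ and a profile $\bx$
such that all agents are on the trail of $w$, some agent is at $t_w$, and
$\cost(f(\bx),t_w)\ge D_H$.
\end{theorem}

\begin{proofsketch}
Start with all agents at $t_\emptyset$. In each round, the group at the current point scatters
evenly over its fan. The cost of the center does not fall, by Lemma~\ref{lem:scatter}, and so
by~\eqref{eq:ratchet} some point of the fan has the required cost. The agents at that point form the
next group. The full proof is in Appendix~\ref{app:ratchet}.
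\end{proofsketch}

The even split matters. The mechanism cannot tell which of the $m$ subgroups will move next, and so
it has to treat a typical one badly. To apply the theorem, we look for ratchets with a large gain
whose trails can be covered by $k$ balls of radius $1$.

\section{SP Mechanisms on a Tree}
\label{sec:tree}

In this section we show that the loss on trees is at least linear in $k$. In the deterministic case
we determine the exact factor that is attainable when the radius is known. In the randomized case we
prove the lower bound of $2k$. The proofs of this section appear in Appendix~\ref{app:tree}.

Let $T(m;\rho_1,\ldots,\rho_H)$ be the complete $m$-ary tree of depth $H$ in which the edges of
level $j$ have length $\rho_j$. Its vertices are indexed by words in the natural way. A set of $K$
facilities can enter only $K$ of the $m$ branches below a vertex, which gives the following.

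\begin{lemma}
\label{lem:tree-ratchet}
Let $m\ge2K$, and let $G$ be any tree that contains $T(m;\rho_1,\ldots,\rho_H)$ as a subtree. The
vertices of this subtree form a $K$-ratchet in $G$, with $g_j(D)=D+(1-2K/m)\rho_j$.
\end{lemma}

Thus the gain is almost the total length of a branch. The next proposition, which serves both
subsections, chooses the lengths so that a ball of radius $1$ covers a part of the trail that
contributes almost $2$ to the gain.

\begin{proposition}
\label{prop:tree}
For all integers $b,K\ge1$ and every $\epsilon\in(0,1)$, there are a tree $T$ and an integer $n_0$
with the following property. Let $G$ be a tree that contains $T$ as a subtree, let $n\ge n_0$, and
let $f$ be an SP mechanism on $G$ with $K$ facilities. Then there is a profile $\bx$ with
$\Opt_b(\bx)\le1$ in which some agent is located at a leaf $t$ of $T$ and
$\cost(f(\bx),t)\ge2b-\epsilon$.
\end{proposition}

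\begin{proofsketch}
Let the lengths run through $2^{1-L},\ldots,\frac14,\frac12,1$, and repeat this block $b$ times.
Within a block, every fan of a trail lies within distance $1$ of the center of the block's last fan.
Hence $b$ facilities serve the whole trail at cost $1$. The lengths in a block sum to almost $2$, and
by Theorem~\ref{thm:ratchet} the contributions of the $b$ blocks add up.
\end{proofsketch}

\subsection{Deterministic mechanisms}

Without knowledge of the radius, deterministic SP mechanisms have unbounded ratio on
trees~\cite{FT14}. The following mechanism shows that the radius is all the information they need.
It works on every network, and also in $\reals^d$. Like the online algorithm of
Meyerson~\cite{Mey01}, it considers the agents one at a time and never closes a facility. Its
incentives rest on the classical device of letting an agent choose from an option set that she
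cannot influence~\cite{BP90}.

\begin{mechanism}
\label{mech:serial}
The mechanism receives a radius $r>0$. It maintains a set $F$ of open facilities, initially empty,
and a closed set $O$ of available sites, initially $G$. For $i=1,\ldots,n$, let $c_i=d(x_i,O)$. If
$|F|<k$ and $c_i<d(x_i,F)$, then
\begin{itemize}
\item add to $F$ a point of $O$ that is nearest to $x_i$, and
\item remove from $O$ all points at distance less than $c_i+4r$ from $x_i$.
\end{itemize}
At the end, return $F$.
\end{mechanism}

An agent who opens a facility does not always get it at her own location. She gets the nearest site
that is still available, and the sites around her are then withdrawn, so that nobody within distance
$2r$ of her wants another facility.

\begin{theorem}
\label{thm:serial}
Let $k\ge2$. On every network and in every Euclidean space, Mechanism~\ref{mech:serial} is SP and
has factor $4(k-1)$ at radius $r$.
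\end{theorem}

The constant cannot be improved.

\begin{theorem}
\label{thm:det-bound}
For every $k\ge2$ and $\epsilon\in(0,1)$ there is a tree on which, for all sufficiently large $n$,
no deterministic SP mechanism has factor $4(k-1)-\epsilon$ at radius $1$.
\end{theorem}

\begin{proofsketch}
Proposition~\ref{prop:tree} with $b=k-1$ keeps all the facilities at distance almost $2(k-1)$ from
some agent. She now reports the tip of a slightly shorter dead end that starts at her location. The
optimal solution serves the tip with its last facility. The mechanism cannot enter the dead end
without rewarding the lie, and so the cost at the tip is almost $4(k-1)$.
\end{proofsketch}

\subsection{Randomized mechanisms}

We now state the main result. It shows that no mechanism on trees can keep the guarantee of Equal
Cost, or any other guarantee that is independent of $k$.

\begin{theorem}
\label{thm:main}
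Let $K\ge k\ge1$.
\begin{enumerate}
\item For every $\epsilon\in(0,1)$ there is a tree on which, for all sufficiently large $n$, every
randomized SP mechanism with $K$ facilities has a profile with $\Opt_k(\bx)\le1$ in which some agent
has expected cost at least $2k-\epsilon$. In particular, its approximation ratio is at least
$2k-\epsilon$.
\item For every $h\in[k]$ there is a tree on which the same holds for all $n\ge(4K)^h$, with $h/2$ in
place of $2k-\epsilon$.
\end{enumerate}
\end{theorem}

The second part makes the number of agents explicit. For $K=k$ it gives a ratio of at least
$\frac12\min\{k,\lfloor\log n/\log(4k)\rfloor\}$, which is $\Omega(\log n/\log\log n)$ when $k$ is of
order $\log n/\log\log n$.

Since the hard profiles have optimal cost at most $1$, the theorem applies to mechanisms that know
the radius. Together with Theorems~\ref{thm:serial} and~\ref{thm:det-bound}, it gives the following
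picture, where the optimal factor refers to the worst case over all trees and all $n$.

\begin{corollary}
\label{cor:summary}
Let $k\ge2$. With a known radius, the optimal factor on trees is exactly $4(k-1)$ for deterministic
SP mechanisms, and lies between $2k$ and $4(k-1)$ for randomized SP mechanisms. For $k=2$ both are
equal to $4$.
\end{corollary}

\section{SP Mechanisms in Euclidean Space}
\label{sec:euclidean}

On a tree, a typical point of a fan lies directly away from the facilities. In a Euclidean space of
high dimension, it lies in a direction that is almost orthogonal to all of them. Consequently it is
the \emph{squared} cost that accumulates. The proofs of this section appear in
Appendix~\ref{app:euclidean}.

\begin{definition}
\label{def:spread}
Unit vectors $u_1,\ldots,u_m\in\reals^d$ are \emph{$(K,\eta)$-spread} if for all unit vectors
$v_1,\ldots,v_K$,
\[
\frac1m\sum_{a\in[m]}\max\{0,\langle u_a,v_1\rangle,\ldots,\langle u_a,v_K\rangle\}\le\eta .
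\]
\end{definition}

\begin{lemma}
\label{lem:spread}
Any $m$ orthonormal vectors are $(K,\sqrt{K/m})$-spread. The $2^d$ vectors whose coordinates are all
$\pm1/\sqrt d$ are $(K,\sqrt{2\ln(K+1)/d})$-spread.
\end{lemma}

\begin{lemma}
\label{lem:euclid-ratchet}
Let $\eta\le\frac12$. For each $j\in[H]$, let $\rho_j>0$ and let $u^j_1,\ldots,u^j_m$ be
$(K,\eta)$-spread. Put $t_\emptyset=0$, and $t_{wa}=t_w+\rho_ju^j_a$ for words $w$ of length $j-1$.
These points form a $K$-ratchet with
\[
g_j(D)=\sqrt{D^2+\rho_j^2}-2\eta\rho_j .
\]
\end{lemma}

The first family in Lemma~\ref{lem:spread} gives the better constant, and the second gives the
smaller dimension.

\begin{theorem}
\label{thm:euclid}
Let $K\ge k\ge1$.
\begin{enumerate}
\item For every $\epsilon\in(0,1)$ and all sufficiently large $d$ and $n$, every randomized SP
mechanism with $K$ facilities in $\reals^d$ has a profile with $\Opt_k(\bx)\le1$ in which some agent
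has expected cost at least $\sqrt{2k}-\epsilon$.
\item If $h\in[k]$, $d\ge128h\ln(K+1)$ and $n\ge2^{dh}$, then the same holds with $\sqrt h/4$ in
place of $\sqrt{2k}-\epsilon$.
\end{enumerate}
\end{theorem}

\clearpage
\appendix

\begin{center}
\textbf{\large APPENDIX}
\end{center}

\section{Missing proofs in Section~\ref{sec:model}}
\label{app:model}

\begin{proofof}{Lemma~\ref{lem:scatter}}
Move the agents one at a time, obtaining profiles $\bx=\bx^0,\bx^1,\ldots,\bx^s=\bx'$. The agent who
moves in step $j$ is located at $t$ in $\bx^{j-1}$, and $\bx^j$ is a unilateral deviation of hers.
Hence $\cost(f(\bx^{j-1}),t)\le\cost(f(\bx^j),t)$. Chaining these inequalities proves the lemma.
\end{proofof}

\section{Missing proofs in Section~\ref{sec:ratchet}}
\label{app:ratchet}

\begin{proofof}{Theorem~\ref{thm:ratchet}}
We show by induction on $j=0,\ldots,H$ that there are a word $w$ of length $j$ and a profile $\bx^j$
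such that
\begin{itemize}
\item[(a)] all agents are on the trail of $w$;
\item[(b)] at least $m^{H-j}$ agents are at $t_w$;
\item[(c)] $\cost(f(\bx^j),t_w)\ge D_j$.
\end{itemize}
The case $j=H$ is the theorem. For $j=0$, place all $n\ge m^H$ agents at $t_\emptyset$.

Suppose that $w$ and $\bx^{j-1}$ are as required for $j-1$. Choose $m^{H-j+1}$ agents at $t_w$, and
move $m^{H-j}$ of them to $t_{wa}$ for each $a\in[m]$. Call the resulting profile $\bx^j$, and let
$P=f(\bx^j)$. Lemma~\ref{lem:scatter} gives $\cost(P,t_w)\ge D_{j-1}$. Therefore
\[
\frac1m\sum_{a\in[m]}\cost(P,t_{wa})
\ \ge\ E_{Y\sim P}\big[g_j(d(t_w,Y))\big]
\ \ge\ g_j\big(\cost(P,t_w)\big)
\ \ge\ g_j(D_{j-1})=D_j ,
\]
where we used~\eqref{eq:ratchet}, Jensen's inequality, and the monotonicity of $g_j$, in this order.
Hence (c) holds for the word $wa$, for some letter $a$. Property (b) holds by construction. Property
(a) holds because the trail of $wa$ is the union of the trail of $w$ and the fan of $w$.
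\end{proofof}

\section{Missing proofs in Section~\ref{sec:tree}}
\label{app:tree}

\begin{proofof}{Lemma~\ref{lem:tree-ratchet}}
The functions $g_j$ are affine and increasing, and they are nonnegative because $m\ge2K$. Fix a word
$w$ of length $j-1$ and a nonempty set $Y$ of at most $K$ points, and let $D=d(t_w,Y)$.

Since $G$ is a tree, the points $t_{w1},\ldots,t_{wm}$ lie in distinct components of
$G\setminus\{t_w\}$. At most $K$ of these components meet $Y$. If the component of $t_{wa}$ does not
meet $Y$, then every path from $t_{wa}$ to $Y$ passes through $t_w$, and $d(t_{wa},Y)=D+\rho_j$. For
each of the remaining letters, $d(t_{wa},Y)\ge D-\rho_j$ by the triangle inequality. Averaging over
$a$ gives at least $D+(1-2K/m)\rho_j$, which is~\eqref{eq:ratchet}.
\end{proofof}

We shall use the following identity here and in Appendix~\ref{app:euclidean}. For integers
$1\le\ell<L$,
\begin{equation}
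\label{eq:block}
2\cdot2^{\ell-L}+\sum_{s=\ell+1}^{L-1}2^{s-L}=1 .
\end{equation}

\begin{proofof}{Proposition~\ref{prop:tree}}
Choose integers $L$ and $m$ with $2^L\ge4b/\epsilon$ and $m\ge8Kb/\epsilon$, and let $H=bL$. Divide
the $H$ levels into $b$ consecutive blocks of $L$ levels, and give the $\ell$-th level of each block
the length $2^{\ell-L}$. Let $T=T(m;\rho_1,\ldots,\rho_H)$ be the tree with these lengths, and let
$n_0=m^H$. By Lemma~\ref{lem:tree-ratchet}, the vertices of $T$ form a $K$-ratchet in $G$ with gain
\[
\Big(1-\frac{2K}m\Big)\cdot2b\,(1-2^{-L})\ \ge\ 2b-\frac{4Kb}m-\frac{2b}{2^L}\ \ge\ 2b-\epsilon .
\]
Let $w$ and $\bx$ be given by Theorem~\ref{thm:ratchet}. The point $t=t_w$ is a leaf of $T$, it is
occupied by an agent, and its cost is at least $2b-\epsilon$. It remains to cover the trail of $w$ by
$b$ balls of radius $1$.

Fix a block, and let $p_1,\ldots,p_L$ be the centers of the $L$ fans of the trail that belong to it.
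Thus $p_{\ell+1}$ lies in the fan centered at $p_\ell$, and all the points of that fan are at distance
$2^{\ell-L}$ from $p_\ell$. The points of the last fan are at distance $1$ from $p_L$. A point $q$ of
the fan centered at $p_\ell$, for $\ell<L$, satisfies
\[
d(q,p_L)\le d(q,p_\ell)+d(p_\ell,p_{\ell+1})+\sum_{s=\ell+1}^{L-1}d(p_s,p_{s+1})=1
\]
by~\eqref{eq:block}. Also $d(p_1,p_L)=\sum_{\ell<L}2^{\ell-L}<1$, which accounts for $t_\emptyset$ in
the first block. One facility per block, placed at $p_L$, therefore shows that $\Opt_b(\bx)\le1$.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:serial}}
The set $O$ remains closed, since only open balls are removed from it. A nearest point of $O$
therefore exists whenever $c_i<d(x_i,F)$. Agent $1$ always opens a facility, so the output is
nonempty.

\emph{Strategyproofness.}
Fix an agent $i$, and let $F$ and $O$ be the two sets just before her turn. They do not depend on
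her report. If $|F|=k$, the output is $F$ whatever she says. Otherwise, every facility that is opened
from her turn onward belongs to $O$, because the set of available sites only shrinks. Under any
report, her cost is thus at least
\[
\min\{d(x_i,F),\,d(x_i,O)\}.
\]
A truthful report brings her distance from the open facilities to this value by the end of her turn,
and no facility is ever closed. Hence she cannot gain by lying.

\emph{The factor.}
Suppose that $\Opt_k(\bx)\le r$. Assigning each agent to a nearest optimal facility divides the
agents into at most $k$ groups, each of diameter at most $2r$. Let $i_1<\cdots<i_s$ be the agents who
open facilities, so that $s\le k$. Let $F_j$ and $O_j$ be the two sets just after the turn of $i_j$,
and let $O_0=G$. We make two observations.

First, \emph{the agents $i_1,\ldots,i_s$ belong to distinct groups.} Indeed, suppose that agent $i$
opens a facility and that $d(x_i,y)\le2r$. From then on,
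\[
d(y,F)\le c_i+2r=(c_i+4r)-2r\le d(y,O),
\]
and so no later agent located at $y$ opens a facility.

Second, \emph{every point outside $O_j$ is within distance $4rj$ of $F_j$.} We use induction on $j$;
for $j=0$ there is no such point. Let $j\ge1$ and $y\notin O_j$. If $y\notin O_{j-1}$, the induction
hypothesis applies. Otherwise $d(x_i,y)<c_i+4r$, where $i=i_j$. If $c_i=0$, then $x_i\in F_j$ and
$d(y,F_j)<4r$. If $c_i>0$, let $y'$ be the point at distance $\max\{0,d(x_i,y)-4r\}$ from $x_i$ on a
shortest path from $x_i$ to $y$. Then $d(y,y')\le4r$ and $d(x_i,y')<c_i=d(x_i,O_{j-1})$. Hence
$y'\notin O_{j-1}$, and the induction hypothesis gives $d(y,F_j)\le4r+4r(j-1)$.

Now consider any agent $i$. We distinguish two cases.

Suppose that $s\le k-1$. If $x_i\notin O_s$, her cost is at most $4rs\le4(k-1)r$ by the second
observation. If $x_i\in O_s$, then $x_i$ was available at her turn, and fewer than $k$ facilities
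were open. Thus $c_i=0$, and there was a facility at $x_i$ by the end of her turn.

Suppose that $s=k$. If $x_i\notin O_{k-1}$, her cost is at most $4(k-1)r$ by the second observation.
So let $x_i\in O_{k-1}$. By the first observation, every group contains an agent who opened a
facility; let $i_j$ be that agent in the group of $i$. Since $x_i\in O_{k-1}\subseteq O_{j-1}$, we
have $c_{i_j}\le d(x_{i_j},x_i)\le2r$. The facility opened by $i_j$ is therefore within distance $4r$
of $x_i$, and $4r\le4(k-1)r$ because $k\ge2$.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:det-bound}}
Let $T$ and $n_0$ be given by Proposition~\ref{prop:tree} for $b=k-1$, $K=k$, and $\epsilon/4$ in
place of $\epsilon$. Let $\lambda=2(k-1)-\epsilon/2$, and obtain $G$ by attaching to every leaf of
$T$ a new edge of length $\lambda$.

Let $n\ge n_0$, and let $f$ be a deterministic SP mechanism on $G$. The proposition gives a profile
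$\bx$ with $\Opt_{k-1}(\bx)\le1$, and an agent at a leaf $t$ of $T$ whose cost is at least
$2(k-1)-\epsilon/4>\lambda$. Move this agent to the far end $q$ of the new edge at $t$. Call the
resulting profile $\bx'$, and let $Y$ be the set that $f$ returns on $\bx'$.

By Lemma~\ref{lem:scatter}, $d(t,Y)>\lambda$. In particular, no facility lies on the edge between $t$
and $q$. Every path from $q$ to $Y$ therefore passes through $t$, and
\[
d(q,Y)=\lambda+d(t,Y)>2\lambda=4(k-1)-\epsilon .
\]
On the other hand, adding a facility at $q$ to an optimal solution for $\bx$ with $k-1$ facilities
shows that $\Opt_k(\bx')\le1$.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:main}}
The first part is Proposition~\ref{prop:tree} with $b=k$ and $G=T$. The statement about the ratio
follows because the social cost is at least the expected cost of any one agent.

For the second part, let $G=T(4K;1,\ldots,1)$ have depth $h$. By Lemma~\ref{lem:tree-ratchet}, its
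vertices form a $K$-ratchet of width $4K$ and gain $h/2$. Every trail is covered by the $h\le k$ balls
of radius $1$ around the centers of its fans. Theorem~\ref{thm:ratchet} completes the proof.
\end{proofof}

\section{Missing proofs in Section~\ref{sec:euclidean}}
\label{app:euclidean}

\begin{proofof}{Lemma~\ref{lem:spread}}
Fix unit vectors $v_1,\ldots,v_K$, and for a unit vector $u$ write
\[
M(u)=\max\{0,\langle u,v_1\rangle,\ldots,\langle u,v_K\rangle\}.
\]

If $u_1,\ldots,u_m$ are orthonormal, then
$\sum_aM(u_a)^2\le\sum_{s\in[K]}\sum_a\langle u_a,v_s\rangle^2\le K$. By the Cauchy--Schwarz
inequality, the average of $M(u_a)$ is at most $\sqrt{K/m}$.

Now let $u$ be uniformly distributed on $\{\pm1/\sqrt d\}^d$. For a unit vector $v$ with coordinates
$v(1),\ldots,v(d)$ and for $\theta>0$,
\[
E\big[e^{\theta\langle u,v\rangle}\big]=\prod_{i=1}^d\cosh\big(\theta v(i)/\sqrt d\big)
\le e^{\theta^2/(2d)} .
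\]
By Jensen's inequality,
$e^{\theta E[M(u)]}\le E[e^{\theta M(u)}]\le(K+1)e^{\theta^2/(2d)}$. Hence
$E[M(u)]\le\ln(K+1)/\theta+\theta/(2d)$, and the choice $\theta=\sqrt{2d\ln(K+1)}$ gives the claim.
\end{proofof}

\begin{proofof}{Lemma~\ref{lem:euclid-ratchet}}
Each $g_j$ is convex and nondecreasing on $[0,\infty)$, and it is nonnegative because
$\eta\le\frac12$. Fix a word $w$ of length $j-1$ and a nonempty set $Y$ of at most $K$ points. Write
$t=t_w$, $\rho=\rho_j$, $u_a=u^j_a$ and $D=d(t,Y)$. Let $M_a\in[0,1]$ be the maximum of $0$ and of
the numbers $\langle u_a,y-t\rangle/\|y-t\|$ for $y\in Y\setminus\{t\}$. By
Definition~\ref{def:spread}, the average of $M_a$ over $a\in[m]$ is at most $\eta$.

Fix $a\in[m]$ and $y\in Y$, and let $\delta=\|y-t\|\ge D$. Put $A=\delta^2+\rho^2$ and
$B=2\rho\delta M_a$, so that $0\le B\le A$. Then
\[
\|t_{wa}-y\|^2=\delta^2+\rho^2-2\rho\langle u_a,y-t\rangle\ \ge\ A-B .
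\]
Since $\sqrt{1-s}\ge1-s$ for $s\in[0,1]$, and $\delta\le\sqrt A$, it follows that
\[
\|t_{wa}-y\|\ \ge\ \sqrt A-\frac B{\sqrt A}\ \ge\ \sqrt{D^2+\rho^2}-2\rho M_a .
\]
The right-hand side does not depend on $y$, so it is a lower bound on $d(t_{wa},Y)$. Averaging over
$a$ gives~\eqref{eq:ratchet}.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:euclid}}
\emph{First part.}
Choose $L$ such that $\sqrt{2k(1-2^{-L})}\ge\sqrt{2k}-\epsilon/2$. Let $H=kL$ and
$\eta=\epsilon/(4H)$, and choose an integer $m\ge K/\eta^2$. Suppose that $d\ge mH$ and $n\ge m^H$.
Take $mH$ orthonormal vectors $u^j_a$, for $j\in[H]$ and $a\in[m]$. By Lemma~\ref{lem:spread}, the
vectors of each level are $(K,\eta)$-spread. Divide the levels into $k$ consecutive blocks of $L$
levels, and give the $\ell$-th level of each block the length $2^{(\ell-L)/2}$. Consider the ratchet
of Lemma~\ref{lem:euclid-ratchet}.

We first bound its gain. The function $D\mapsto\sqrt{D^2+\rho_j^2}$ is nondecreasing and
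$1$-Lipschitz, and $\rho_j\le1$. By induction on $j$,
\[
D_j\ \ge\ \sqrt{\rho_1^2+\cdots+\rho_j^2}-2\eta j .
\]
The squared lengths of all the levels sum to $2k(1-2^{-L})$, and $2\eta H=\epsilon/2$. Hence
$D_H\ge\sqrt{2k}-\epsilon$.

Next we cover an arbitrary trail. Fix a block, and let $p_1,\ldots,p_L$ be the centers of the fans of
the trail that belong to it. We have $p_{\ell+1}=p_\ell+2^{(\ell-L)/2}e_\ell$, where $e_\ell$ is one
of the vectors of the $\ell$-th level of the block. The points of the last fan are at distance $1$
from $p_L$. A point of the fan centered at $p_\ell$, for $\ell<L$, has the form
$q=p_\ell+2^{(\ell-L)/2}e$, where $e$ is a vector of the same level as $e_\ell$. Thus
\[
q-p_L=2^{(\ell-L)/2}(e-e_\ell)-\sum_{s=\ell+1}^{L-1}2^{(s-L)/2}e_s .
\]
The terms on the right are pairwise orthogonal, and $\|e-e_\ell\|^2\le2$. By~\eqref{eq:block},
$\|q-p_L\|^2\le1$. Also $\|p_1-p_L\|^2=\sum_{\ell<L}2^{\ell-L}<1$, which accounts for $t_\emptyset$.
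The trail is therefore covered by $k$ balls of radius $1$, and Theorem~\ref{thm:ratchet} gives the
required profile.

\emph{Second part.}
Use $h$ levels, each of length $1$, and at every level the $m=2^d$ vectors with coordinates
$\pm1/\sqrt d$. By Lemma~\ref{lem:spread} and the assumption on $d$, they are $(K,\eta)$-spread for
$\eta=1/(8\sqrt h)$. Lemma~\ref{lem:euclid-ratchet} gives a $K$-ratchet in which every $g_j$ is
\[
g(D)=\sqrt{D^2+1}-\frac1{4\sqrt h}.
\]
For $0\le D\le\sqrt h/2$,
\[
\sqrt{D^2+1}-D=\frac1{\sqrt{D^2+1}+D}\ \ge\ \frac1{2D+1}\ \ge\ \frac1{2\sqrt h},
\]
and so $g(D)\ge D+1/(4\sqrt h)$. Since $g$ is nondecreasing, induction gives $D_j\ge j/(4\sqrt h)$ for
all $j\le h$. The gain is thus at least $\sqrt h/4$. Every trail is covered by the $h\le k$ balls of
radius $1$ around the centers of its fans, and $n\ge2^{dh}=m^h$. Theorem~\ref{thm:ratchet} completes
the proof.
\end{proofof}

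\end{document}
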